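# Counting SL(2,ℂ) connections on arbitrary homology 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz-Echániz proved a localisation and counting theorem for the perturbed SL(2,ℂ) Chern–Simons functional on Seifert-fibered homology spheres with Seifert metrics. We prove such a theorem for every integral homology 3-sphere and every metric, with no smoothness or compactness assumption on the character scheme. The signed count is the Abouzaid–Manolescu invariant $\lambda^P(Y)$, and the graded count satisfies Morse inequalities for their Floer cohomology. The main new ingredient is that the harmonic map energy has bounded critical values on every smooth algebraic subvariety of the irreducible SL(2,ℂ) character variety of a closed manifold. We also disprove the conjecture that $\lambda^P$ of a singularity link is a quarter of the Milnor number.

## 1. Introduction

### 1.1 Setting

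We use the framework of [ME]. Let $(Y,g)$ be a closed, connected, oriented Riemannian 3-manifold. Write SL(2,ℂ) connections of class $L^2_k$, $k\ge2$, as $\mathbb A=A+i\Phi$ with $A$ an SU(2) connection. Let $\mathscr B^*$ be the Hilbert Kähler manifold of solutions of $d_A^*\Phi=0$ with stabiliser $\pm1$, modulo SU(2) gauge transformations. Put
$$E=\|\Phi\|_{L^2}^2 .$$

Let $X$ be the irreducible locus of the SL(2,ℂ) character scheme of $Y$. By Donaldson and Corlette [Do, Co], its points are the critical points of the Chern–Simons functional $CS$ on $\mathscr B^*$. Abouzaid and Manolescu [AM] constructed a perverse sheaf $P$ on $X$. Its hypercohomology is $HP^*(Y)$, with Euler characteristic $\lambda^P(Y)$.

A *holonomy function* is the trace of the holonomy around the parallel circles of an embedded solid torus, averaged against a bump form. A *holonomy perturbation* is a smooth real function of finitely many holonomy functions.

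Consider a critical point $\mathbb A$ of $\operatorname{Re}(e^{-i\theta}CS)+\varepsilon\varphi$, where $\varphi$ is $E$ plus a holonomy perturbation. Let $D^\tau$ be the Hessian at $\mathbb A$ of $\operatorname{Re}(e^{-i\theta}CS)+\tau\varphi$. These operators are self-adjoint and Fredholm with discrete spectrum, and $D^0$ anticommutes with the complex structure [ME, §2.3, §4.3].

Define $\deg\mathbb A$ as the net number of eigenvalues of $D^\tau$ that pass from positive to negative as $\tau$ goes from $0$ to $\varepsilon$, with zero eigenvalues at the endpoints counted with weight $\frac12$. This is an integer when $\mathbb A$ is nondegenerate.

The parity of $\deg$ is the mod 2 spectral flow of [ME], corrected by $\dim_{\mathbb C}\ker D^0$. The correction is needed in general. For example, $\operatorname{Re}z^3+\varepsilon|z|^2$ with $\varepsilon>0$ has critical points of degrees $-1,0,0,0$, and the signed count is the Milnor number $2$.

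### 1.2 Previous results

The model is Taubes's description of the SU(2) Casson invariant [Ta]. For SL(2,ℂ), the best result I know is the main theorem of [ME, §1.2]. It concerns a Seifert-fibered homology sphere with a Seifert metric, and the functional
$$\operatorname{Re}(e^{-i\theta}CS)+\varepsilon E+\varepsilon^2\psi \tag{1}$$
for a suitable holonomy perturbation $\psi$. As $\varepsilon\to0$, the critical points either approach a compact set or escape to infinity. The signed count of the former is $\chi(X)$, which in that case equals $\lambda^P(Y)$. For $\theta=\pm\pi/2$ a graded count gives the Poincaré polynomial.

For other manifolds, [ME, §4.3] has a conditional statement. It assumes that $X$ is a Morse–Bott critical manifold, that $E|_X$ is Morse–Bott, and that $\operatorname{Crit}(E|_X)$ is compact. Doan and Muñoz-Echániz [DM] later treated singular non-compact critical loci in a finite-dimensional algebraic model. They note that the relation of invariants such as $HP^*$ to Floer theory remains to be understood.

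### 1.3 New results

We assume only:

**(H)** $H^1(Y;\operatorname{ad}\rho)=0$ for every diagonal representation $\rho:\pi_1Y\to SL(2,\mathbb C)$.

Every integral homology sphere satisfies (H).

**Theorem A.** *Let $Y$ satisfy (H) and let $g$ be any metric. There are a compact set $Z\subset X$ and holonomy functions $\sigma=(\sigma_1,\dots,\sigma_N)$ on disjoint solid tori with the following properties.*

*Let $\psi$ be any holonomy perturbation. For $p=(t,c)\in\mathbb R\times\mathbb C^N$ put*
$$\varphi_p=E+t\psi+\operatorname{Re}(c\cdot\sigma),\qquad \mathcal L_{\theta,\varepsilon,p}=\operatorname{Re}(e^{-i\theta}CS)+\varepsilon\varphi_p .$$
*Let $R>0$ and let $\mathscr U\subset\mathscr B^*$ be open with $Z\subset\mathscr U\subset\{\|\Phi\|_{L^\infty}<R\}$. Then there is $\delta>0$ such that (i) and (ii) hold for all $\theta$, all $0<|\varepsilon|<\delta$ and all $|p|<\delta$.*

*(i) Every critical point of $\mathcal L_{\theta,\varepsilon,p}$ lies in $\mathscr U$ or has $\|\Phi\|_{L^\infty}>R$.*

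*(ii) If the critical points in $\mathscr U$ are nondegenerate, then they are finite in number and*
$$\sum_{\mathbb A\in\operatorname{Crit}\cap\,\mathscr U}(-1)^{\deg\mathbb A}=\lambda^P(Y).$$

*Moreover:*

*(iii) Fix $\theta$. For almost every $c\in\mathbb C^N$, the critical points in $\mathscr U$ of $\operatorname{Re}(e^{-i\theta}CS)+\varepsilon E+\varepsilon^2\operatorname{Re}(c\cdot\sigma)$ are nondegenerate for all sufficiently small $\varepsilon\ne0$. The exceptional set of $c$ does not depend on $\mathscr U$ or $R$.*

*(iv) Let $p=(0,c)$. For almost every $c$ with $|c|<\delta$, all sufficiently small $\varepsilon>0$ and all $\theta$, the critical points in $\mathscr U$ are nondegenerate and*
$$\sum_{\mathbb A\in\operatorname{Crit}\cap\,\mathscr U}T^{\deg\mathbb A}=\sum_j\operatorname{rank}HP^j(Y)\,T^j+(1+T)Q(T),$$
*where the Laurent polynomial $Q$ has non-negative coefficients.*

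The functional (1) is the case $p=(\varepsilon,0)$. So (i)–(iii) extend the main theorem of [ME] to all homology spheres and all metrics, and give a gauge-theoretic definition of $\lambda^P$ for them. Part (iv) is an inequality, whereas [ME] achieves equality in the Seifert case. We do not construct a Floer differential.

In [ME], compactness of $Z$ comes from Hitchin's circle action, which is not available in general. We replace it by the following result, valid in all dimensions.

**Theorem B.** *Let $M$ be a closed connected Riemannian manifold. Let $S$ be a smooth, locally closed algebraic subvariety of the variety of irreducible SL(2,ℂ) characters of $\pi_1M$. There is a constant $C$ such that every point of $S$ has a tangent vector $v\in TS$ with*
$$|dE(v)-2E|\le C\,E^{3/4}.$$
*In particular, the critical values of $E|_S$ are bounded.*

Finally, [ME, §1.4] proves that $\lambda^P=\mu/4$ for homology sphere links of weighted-homogeneous isolated complete intersection surface singularities, where $\mu$ is the Milnor number. It conjectures the same without weighted homogeneity. This fails already for hypersurfaces.

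**Theorem C.** *Let $n>1$ be coprime to $78$. The link $Y$ of the singularity*
$$z^n+(y^2-x^3)^2-4x^5y-x^7=0$$
*is an integral homology sphere with $\lambda^P(Y)=\frac72(n-1)$, whereas $\mu/4=4(n-1)$.*

## 2. The energy has no critical points at infinity

Let $\Gamma=\pi_1M$ and $m=\dim M$. View $\mathbb H^3$ as the space of Hermitian metrics $h$ of determinant one on $\mathbb C^2$. An irreducible representation $\rho$ has a unique equivariant harmonic map $u:\widetilde M\to\mathbb H^3$. It depends smoothly on $\rho$ along smooth paths, by the implicit function theorem.

Norms at $x\in\widetilde M$ are taken in the metric $h=u(x)$. The 1-form $\Psi=\frac12h^{-1}dh=-i\Phi$ is self-adjoint and traceless, and
$$|du|^2=2|\Psi|^2,\qquad \operatorname{div}\Psi=0,\qquad E=\int_M|\Psi|^2=:\lambda^2 .$$

We assume $\lambda>0$. In this section $c$ and $C$ denote positive constants independent of $\rho$.

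The plan is to show that $u$ stays, locally, within bounded distance of a bounded number of geodesics. Their endpoints are algebraic data. We move them together with $\rho$ so that all long distances grow at the same relative rate.

### 2.1 A doubling estimate

Fix a small $r_0>0$ with $10r_0$ less than the injectivity radius of $M$.

**Lemma 2.1.** *We have $|du|\le C\lambda$. There is $\alpha>0$, independent of $\rho$, such that for every $q\in\mathbb H^3$, every ball of radius $r\le r_0$ in $\widetilde M$ contains a ball of radius $cr$ on which $d(u,q)\ge cr^\alpha\lambda$.*

*Proof.* Bochner's formula gives $\Delta|du|^2\ge-C|du|^2$. Hence $\sup_{B_r}|du|^2\le Cr^{-m}\int_{B_{2r}}|du|^2$, which proves the first claim.

Put
$$I_x(r)^2=r^{1-m}\int_{\partial B_r(x)}d(u,u(x))^2,\qquad N_x(r)=\frac{r^{2-m}\int_{B_r(x)}|du|^2}{I_x(r)^2}.$$
By unique continuation $I_x>0$. The Gromov–Schoen monotonicity formula [GS, §2] says that $e^{Cr^2}N_x(r)$ is nondecreasing.

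We have $\Delta\, d(u,u(x))^2\ge2|du|^2$. Integrating against a cutoff, and using the mean value inequalities for $|du|^2$ and $d(u,u(x))^2$, gives the second inequality below. The first is trivial.
$$cI_x(r)\le r\sup_{B_r(x)}|du|\le CI_x(4r). \tag{2}$$

We claim also that
$$cN_x(r)-C\le\log\frac{I_x(2r)}{I_x(r)}\le C\,(1+N_x(2r)). \tag{3}$$
The divergence theorem gives $(\log I_x)'\ge N_x/r-Cr$. With monotonicity, this proves the first inequality.

For the second, let $\tilde I(r)$ be the $L^2$ norm of $\omega\mapsto d(u(\exp_xr\omega),u(x))$ on the unit sphere. It is uniformly comparable to $I_x(r)$. For $r/2\le s\le r$, integration along radii and Cauchy–Schwarz give
$$|\tilde I(r)-\tilde I(s)|\le C\big((r-s)N_x(r)/r\big)^{1/2}\tilde I(r).$$
So $\tilde I(s)\ge\frac12\tilde I(r)$ when $r-s\le cr/(1+N_x(r))$. By monotonicity, at most $C(1+N_x(2r))$ such steps lead from $2r$ to $r$. This proves (3).

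Now define the $\Gamma$-invariant function
$$a(x)=1+\log\frac{\max|du|}{\sup_{B_{r_0}(x)}|du|}.$$
By (2), $I_x(4r_0)\ge c\lambda e^{-a(x)}$ and $I_x(8r_0)\le C\lambda$. So $N_x(r)\le Ca(x)$ for $r\le4r_0$. Then (3) gives $I_x(r_0/2)\ge\lambda e^{-Ca(x)}$. Hence $a(y)\le Ca(x)$ whenever $d(x,y)\le r_0/2$.

Since $a=1$ somewhere and $M$ is compact and connected, $a\le C$ everywhere. Thus $N_x(r)\le C$ for $r\le4r_0$. For $r\le r_0$ it follows that
$$I_x(r/2)\ge cr^\alpha\lambda,\qquad r\sup_{B_r(x)}|du|\le CI_x(r/2).$$

Some $z\in\partial B_{r/2}(x)$ has $d(u(z),u(x))\ge cI_x(r/2)$. At one of the points $x,z$, the function $d(u,q)$ is at least half of this. The gradient bound gives the required ball around that point. ∎

### 2.2 Finitely many flat sections suffice

For a unit vector $e$ at $q\in\mathbb H^3$, let $K(e,\vartheta)$ be the closed cone with vertex $q$, axis $e$ and half-angle $\vartheta$. It is convex for $\vartheta\le\pi/2$.

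**Lemma 2.2.** *There is $\kappa>0$, independent of $\rho$, such that*
$$u(B_{r_0}(x))\subset K(e,\tfrac\pi4)\cup\bar B(q,\kappa\lambda)\quad\Longrightarrow\quad u(x)\in K(e,\tfrac\pi2)\cup\bar B(q,8).$$

*Proof.* Suppose $u(B_r(x))\subset K(e,\vartheta)\cup\bar B(q,L)$ with $\vartheta\le\pi/2$. The function $w=d(u,K(e,\vartheta))$ is subharmonic. On $B_r(x)$ it is at most $L$, and it vanishes where $d(u,q)>L$.

Define $s$ by $cs^\alpha\lambda=2L$, with $c$ from Lemma 2.1. If $B_{2s}(y)\subset B_r(x)$, then $w$ vanishes on a ball of radius $cs$ inside $B_s(y)$. The weak Harnack inequality gives
$$w(y)\le(1-c')\sup_{B_{2s}(y)}w$$
for a uniform $c'>0$. Fix $k$ with $(1-c')^k\le\frac14$. Then $w\le L/4$ on $B_{r-2ks}(x)$.

A point at distance $\ell$ from $q$ and at angle $\vartheta+\beta$ from $e$, with $\beta\ge0$, has distance $w$ from the cone given by
$$\sinh w=\sinh\ell\,\sin\min(\beta,\pi/2).$$
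If $\ell>L/2$ and $w\le L/4$, this forces $\beta\le\frac\pi2e^{-L/4}$. So the inclusion for $(r,\vartheta,L)$ implies the inclusion for
$$\big(r-2ks,\ \vartheta+\tfrac\pi2e^{-L/4},\ L/2\big).$$

Start from $(r_0,\pi/4,\kappa\lambda)$ and iterate while $L\ge8$. The total increase in angle is at most $\frac\pi2(e^{-2}+e^{-4}+e^{-8}+\cdots)<\frac\pi4$. The total loss of radius is at most $2k\sum_{j\ge0}(2^{1-j}\kappa/c)^{1/\alpha}$, which is less than $r_0$ for small $\kappa$. ∎

Regard nonzero vectors $s,s'\in\mathbb C^2$ as flat sections over $\widetilde M$, and put
$$\langle\!\langle s,s'\rangle\!\rangle(x)=\frac{|\det(s,s')|}{|s|\,|s'|}\in[0,1].$$
If $s,s'$ are independent, this equals $1/\cosh D$, where $D$ is the distance from $u(x)$ to the geodesic with endpoints $[s],[s']$.

The next statement is an analogue, uniform in $\lambda$, of Sun's local finiteness theorem for harmonic maps to $\mathbb R$-trees [Su].

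**Proposition 2.3.** *Let $\Omega\subset\widetilde M$ be compact. There are $n$, $\tau>0$ and $\lambda_0$, independent of $\rho$, with the following property. If $\lambda\ge\lambda_0$, there are nonzero $s_1,\dots,s_n\in\mathbb C^2$ with $\max_{i,j}\langle\!\langle s_i,s_j\rangle\!\rangle\ge\tau$ at every point of $\Omega$.*

*Proof.* Let $x\in\Omega$ and let $e$ be a unit vector at $u(x)$. Follow its geodesic ray for distance $9$, to a point $q$ with forward tangent $e'$. Then $u(x)\notin K(e',\pi/2)\cup\bar B(q,8)$. By Lemma 2.2, some $y\in B_{r_0}(x)$ has $u(y)\notin K(e',\pi/4)$ and $d(u(y),u(x))\ge\kappa\lambda-9$.

The cone $K(e',\pi/4)$ contains a neighbourhood of the ideal endpoint of the ray. So for large $\lambda$, the direction from $u(x)$ to $u(y)$ makes an angle at least $\vartheta_0$ with $e$, where $\vartheta_0>0$ is an absolute constant.

Apply this again with $e$ pointing towards $u(y)$. We obtain $y,y'\in B_{r_0}(x)$ whose images are at distance at least $\kappa\lambda-9$ from $u(x)$ and subtend there an angle at least $\vartheta_0$.

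Since $|du|\le C\lambda$, there is a fixed finite set $\{x_a\}$ such that every $y$ within $r_0$ of $\Omega$ has $d(u(y),u(x_a))\le\kappa\lambda/2$ for some $a$. Replacing $y$ and $y'$ by such points $x_a$ and $x_b$ changes the angle by $O(e^{-\kappa\lambda/2})$. For large $\lambda$ the angle remains at least $\vartheta_0/2$.

Thus the distance $D$ from $u(x)$ to the geodesic through $u(x_a)$ and $u(x_b)$ satisfies $1/\cosh D\ge\sin(\vartheta_0/4)$. Choose a geodesic through each pair $u(x_a),u(x_b)$, and let the $s_i$ represent their endpoints. ∎

### 2.3 Logarithmic tangent vectors

**Lemma 2.4.** *Let $a_1,\dots,a_l$ be regular functions on a complex algebraic variety $T$. There is $C$ such that through every point of $T$ there is a holomorphic arc in $T$ whose derivative at that point satisfies*
$$\big|\dot a_i-a_i\log|a_i|\big|\le C|a_i|\quad\text{for all }i,$$
*with the convention $0\log0=0$.*

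*Proof.* Partition $T$ into finitely many smooth affine locally closed subvarieties on which each $a_i$ is identically zero or nowhere zero. It suffices to treat one piece, and we may discard the functions that vanish on it.

By Hironaka's theorem, the piece has a smooth compactification with normal crossing boundary. Cover it by finitely many unit polydiscs, each relatively compact in a chart where the boundary is $z_1\cdots z_k=0$. In such a chart $a_i=b_i\prod_{j\le k}z_j^{m_{ij}}$, with $m_{ij}\in\mathbb Z$ and $b_i$ holomorphic and nowhere zero.

At the given point take the tangent vector $\sum_{j\le k}(\log|z_j|)\,z_j\partial_{z_j}$. Since $z\log|z|$ is bounded on the unit disc,
$$\dot a_i/a_i=\sum_jm_{ij}\log|z_j|+O(1)=\log|a_i|+O(1).\qquad∎$$

### 2.4 Proof of Theorem B

We may assume that $\lambda$ is large, since otherwise $v=0$ works.

**Step 1: the first variation.** Let $\rho_z$, for $z$ real, be a smooth path of representations through $\rho$. Suppose $\xi:\widetilde M\to\mathfrak{gl}(2,\mathbb C)$ is smooth and
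$$\xi(\gamma x)=\rho(\gamma)\xi(x)\rho(\gamma)^{-1}+\dot\rho(\gamma)\rho(\gamma)^{-1}. \tag{4}$$
We claim that
$$\dot E=-2\operatorname{Re}\int_M\langle d\xi,\Psi\rangle. \tag{5}$$

To see this, identify the flat bundles, with their harmonic metrics, by unitary isomorphisms $g_z$ with $g_0=1$. Then $\dot g$ satisfies (4). The pulled-back connection is $d+z\,d\dot g+O(z^2)$, and its self-adjoint part at $z=0$ is $-\Psi$. This gives (5) for $\xi=\dot g$. Any other $\xi$ differs from $\dot g$ by a section of the endomorphism bundle over $M$. This does not change the integral, because $\operatorname{div}\Psi=0$.

By Cauchy–Schwarz, it now suffices to find a path over $S$ and a $\xi$ satisfying (4) with
$$\|d\xi+\Psi\|_{L^2(M)}^2\le C\lambda. \tag{6}$$

**Step 2: the path.** Fix $\chi\in C_c^\infty(\widetilde M)$ with $\chi\ge0$ and $\sum_\gamma\chi(\gamma^{-1}x)=1$. Let $\Omega=\operatorname{supp}\chi$, and let $\Gamma_0$ be the finite set of $\gamma$ with $\gamma\Omega\cap\Omega\ne\emptyset$. Take $s_1,\dots,s_n$ from Proposition 2.3. Let $\Sigma$ be the family of vectors $\rho(\gamma)s_i$ with $\gamma\in\Gamma_0$.

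Let $R_S$ be the variety of representations with character in $S$. The functions $\det(s,s')$, for $s,s'\in\Sigma$, are regular on $T=R_S\times(\mathbb C^2)^n$. Neither $T$ nor this list of functions depends on $\rho$. Lemma 2.4 gives an arc through $(\rho,s_1,\dots,s_n)$. Dots denote derivatives along this arc.

**Step 3: flat sections are almost eigenvectors of $\Psi$.** For $s\ne0$ put $\ell_s=\log|s|$, a function on $\widetilde M$. We have $d\ell_s=\langle\Psi s,s\rangle/|s|^2$. Since $\operatorname{div}\Psi=0$, we also have $\Delta|s|^2=4|\Psi s|^2$. Therefore
$$\Delta\ell_s=2\omega_s^2,\qquad\text{where }\ \omega_s=\frac{|\Psi s-(d\ell_s)s|}{|s|}.$$
Integrate against a fixed cutoff and use $|d\ell_s|\le C\lambda$. For $\omega=\sum_{s\in\Sigma}\omega_s$ this gives
$$\int_\Omega\omega^2\le C\lambda. \tag{7}$$

**Step 4: construction of $\xi$.** Fix a smooth $\beta:\mathbb R\to[0,1]$ that vanishes below $\tau/2$ and equals $1$ above $\tau$. Put
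$$w_{ij}=\chi\,\frac{\beta(\langle\!\langle s_i,s_j\rangle\!\rangle)}{\sum_{k,l}\beta(\langle\!\langle s_k,s_l\rangle\!\rangle)} .$$
The denominator is at least $1$ on $\Omega$.

For an index $J=(\gamma,i,j)$ with $s_i,s_j$ independent, put $w_J(x)=w_{ij}(\gamma^{-1}x)$. Call $e_1=\rho(\gamma)s_i$ and $e_2=\rho(\gamma)s_j$ the basis of $J$. The $w_J$ form a locally finite partition of unity. Define $\xi_J$ and $\xi$ by
$$\xi_Je_k=\dot e_k-\ell_{e_k}e_k\quad(k=1,2),\qquad \xi=\sum_Jw_J\xi_J .$$
Since $\ell_{\rho(\gamma)s}(\gamma x)=\ell_s(x)$, the function $\xi$ satisfies (4).

**Step 5: estimates.** Fix $x\in\Omega$, and call $J$ *active* if $x\in\operatorname{supp}w_J$. The number of active indices is bounded. The basis of an active $J$ lies in $\Sigma$ and has $\langle\!\langle e_1,e_2\rangle\!\rangle(x)\ge\tau/2$. Hence, at $x$,
$$s=a_1e_1+a_2e_2\quad\Longrightarrow\quad|a_ke_k|\le\tfrac2\tau|s|. \tag{8}$$
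In particular, any endomorphism $B$ satisfies $|B|\le C\max_k|Be_k|/|e_k|$.

We have $(d\xi_J+\Psi)e_k=\Psi e_k-(d\ell_{e_k})e_k$. So
$$|d\xi_J+\Psi|\le C\omega. \tag{9}$$
Also $d\log\langle\!\langle e_1,e_2\rangle\!\rangle=-d\ell_{e_1}-d\ell_{e_2}=\operatorname{tr}(d\xi_J+\Psi)$, which is $O(\omega)$. The same computation applies to every pair in $\Sigma$ with $\langle\!\langle\cdot,\cdot\rangle\!\rangle\ge\tau/2$ at $x$. Hence
$$|dw_J|\le C(1+\omega). \tag{10}$$

Now let $s=a_1e_1+a_2e_2\in\Sigma$. Each $a_k$ is a ratio of two of our determinants, so $\dot a_k=a_k\log|a_k|+O(|a_k|)$. Therefore
$$\dot s-\ell_ss-\xi_Js=\sum_{k:\,a_k\ne0}\Big(\log\frac{|a_ke_k|}{|s|}+O(1)\Big)a_ke_k .$$
By (8), and because $t\log t$ is bounded on $(0,2/\tau]$, the right side has norm at most $C|s|$. Applying this to the basis vectors of another active index $J'$ gives
$$|\xi_J-\xi_{J'}|\le C. \tag{11}$$

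Since $\sum_J dw_J=0$, for any active $J'$ we have
$$d\xi+\Psi=\sum_Jw_J(d\xi_J+\Psi)+\sum_Jdw_J\,(\xi_J-\xi_{J'}).$$
By (9)–(11), $|d\xi+\Psi|\le C(1+\omega)$ on $\Omega$. The set $\Omega$ surjects onto $M$, so (7) gives (6). ∎

## 3. Multiplicities on the character scheme

We return to $Y$ and $X$. We use three known facts.

**(F1) Behrend's cycle** ([Be, §1], [JS, §4.1]). Embed $X$ locally in a manifold. Let $C'$ range over the components of the normal cone, and let $\pi(C')\subset X$ be the projection of $C'$. The cycle
$$\sum_{C'}(-1)^{\dim\pi(C')}\operatorname{mult}(C')\,\pi(C')$$
is algebraic and can be computed in any local analytic embedding. Its local Euler obstruction is the Behrend function $\nu_X$.

Fix an algebraic Whitney stratification of $X$, with finitely many connected strata $S$, in which this cycle is $\sum_S(-1)^{\dim S}m_S\overline S$. Dimensions are complex, and $m_S\ge0$.

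**(F2) The perverse sheaf** ([AM], [JS, §4.2]; see also [CN, §2]). Locally, $P$ is the sheaf of vanishing cycles of a holomorphic function with critical scheme $X$. Its stalkwise Euler characteristic is $\nu_X$. So, over any field, the multiplicities of its characteristic cycle are the $m_S$.

The microsupport of a perverse sheaf over a field is the support of its characteristic cycle. Hence $P$ is constructible for our stratification, and $\lambda^P(Y)$ is the Euler characteristic of $X$ weighted by $\nu_X$.

**(F3) Stratified Morse theory** ([KS, §§5.4, 7.5, 10.3], [MS]). A *stratified critical point* of a smooth function $\varphi$ on $X$ is a critical point $x$ of its restriction to a stratum $S=S(x)$. It is *Morse* if $\varphi|_S$ is nondegenerate at $x$ and $d\varphi(x)$ is not in the closure of the conormal bundle of any other stratum.

Suppose $\varphi$ is proper and bounded below, with finitely many stratified critical points, all Morse. Since $P$ is perverse, the rational local Morse group at $x$ has dimension $m_S$ and lies in degree $\operatorname{ind}_x(\varphi|_S)-\dim S$. Therefore
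$$\sum_xm_{S(x)}T^{\operatorname{ind}_x(\varphi|_{S(x)})-\dim S(x)}=\sum_j\operatorname{rank}HP^j(Y)\,T^j+(1+T)Q(T), \tag{12}$$
where $Q$ has non-negative coefficients.

The next lemma is a form of the classical description of the characteristic cycle as a limit of graphs; compare [Gi, Be, MRW].

**Lemma 3.1.** *Let $f$ be holomorphic on an open set $V\subset\mathbb C^n$, with critical scheme identified with an open subset of $X$. For $w\in\mathbb C^*$ let $\Lambda_w\subset T^*V$ be the graph of $df/w$. Let $\Lambda=\bigcup_ST_S^*V$.*

*(a) Every limit, as $w\to0$, of points of $\Lambda_w$ lies in $\Lambda$.*

*(b) There is an analytic subset $\Lambda'\subset\Lambda$ of dimension less than $n$, containing $\operatorname{Sing}\Lambda$, with the following property. Near any point of $T^*_SV\setminus\Lambda'$ and for small $w$, the graph $\Lambda_w$ consists of $m_S$ disjoint sheets. Each converges smoothly to $T^*_SV$ as $w\to0$.*

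*Proof.* Let $\mathcal G$ be the closure of $\bigcup_w\Lambda_w\times\{w\}$ in $T^*V\times\mathbb C$. This is the deformation to the normal cone, and its fibre $\mathcal G_0$ is the normal cone of the critical scheme in $V$ [Fu, §5.1].

The normalisation of $\mathcal G$ is smooth in codimension one. So, outside an analytic subset of $\mathcal G_0$ of dimension less than $n$, every preimage in the normalisation has coordinates $(y_1,\dots,y_n,t)$ with two properties: $w=t^k$, and $\{t=0\}$ maps locally isomorphically onto the smooth locus of $(\mathcal G_0)_{\rm red}$.

Each such preimage contributes $k$ sheets of $\Lambda_w$, which converge smoothly. All the sheets are disjoint, because the normalisation is an isomorphism over $w\ne0$. The sum of the integers $k$ over the preimages is the multiplicity of $\mathcal G_0$ [Fu, Example 1.2.3].

Each $\Lambda_w$ is Lagrangian, so the components of $\mathcal G_0$ are Lagrangian. They are also conic. Hence each is the closure of the conormal bundle of the smooth part of its projection. By (F1),
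$$[\mathcal G_0]=\sum_Sm_S\,[\overline{T_S^*V}].$$
The set $\Lambda$ is closed by Whitney's condition (a). Both claims follow. ∎

## 4. Gauge theory

From now on assume (H). Let $\sigma$ be any finite collection of holonomy functions, and write $\pi=(\theta,\varepsilon,p)$.

The differentials of $CS$ and of the holonomy functions vanish along complex gauge orbits. So does $dE$ at points where $d_A^*\Phi=0$. Hence a critical point of $\mathcal L_\pi$ on $\mathscr B^*$ is critical on the space of all connections. The equations are
$$F_{\mathbb A}=\varepsilon\,\mathfrak q(\mathbb A),\qquad d_A^*\Phi=0. \tag{13}$$

Here $\mathfrak q$ is a constant multiple of $e^{i\theta}*\Phi$ plus a combination of traceless parts of holonomies multiplied by bump forms. It is equivariant under SU(2) gauge transformations, and it is smooth as a map $L^2_k\to L^2_k$ [ME, §4.2].

**Lemma 4.1.** *Let $\varepsilon_j\to0$ and let $p_j$ be bounded. Let $[\mathbb A_j]\in\mathscr B^*$ be critical for $\mathcal L_{\theta_j,\varepsilon_j,p_j}$, with $\|\Phi_j\|_{L^\infty}\le R$. Then a subsequence converges in $\mathscr B^*$ to a point of $X$.*

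*Proof.* We first argue as in [ME, §4.3]. The bound on $\Phi_j$ bounds the holonomies, and hence bounds $\mathfrak q$ and $F_{A_j}$ in $L^\infty$. Uhlenbeck's theorem and (13) give $W^{1,r}$ bounds, $r>3$, after gauge transformations. A $W^{l,r}$ bound on $\mathbb A$ gives one on $\mathfrak q(\mathbb A)$, by differentiating the parallel transport equation. Bootstrapping in Coulomb gauge gives a subsequence converging smoothly to a flat $\mathbb A_\infty$ with $d_A^*\Phi=0$.

Suppose that $\mathbb A_\infty$ is reducible. By (H), $b_1(Y)=0$, so $\mathbb A_\infty=A_0$ is a diagonal unitary connection. Put $A_j$ in Coulomb gauge relative to $A_0$. Then $a=\mathbb A_j-A_0$ solves a system
$$(d_{A_0}\oplus d_{A_0}^*)\,a=B(a,a)+\big(\varepsilon_j\mathfrak q(A_0+a),\,0\big)$$
with $B$ pointwise bilinear. By (H), the operator on the left is injective. So two small solutions satisfy
$$\|a-a'\|_{L^2_k}\le C\big(\|a\|_{L^2_k}+\|a'\|_{L^2_k}+|\varepsilon_j|\big)\|a-a'\|_{L^2_k},$$
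and they coincide for large $j$.

The stabiliser of $A_0$ contains a circle and preserves the system. It therefore fixes $\mathbb A_j$, contradicting $[\mathbb A_j]\in\mathscr B^*$. ∎

By Lemma 2.1, $\|\Phi\|_{L^\infty}\le CE^{1/2}$ on $X$. So Lemma 4.1 with $\varepsilon_j=0$ shows that $E$ is proper on $X$.

**Lemma 4.2.** *Let $x=[\mathbb A_0]\in X$ and $n=\dim H^1(Y;\operatorname{ad}\mathbb A_0)$. There are a ball $V$ about $0$ in $H^1(Y;\operatorname{ad}\mathbb A_0)$, a holomorphic embedding $\iota:V\to\mathscr B^*$ tangent to $H^1$ at $\iota(0)=x$, a holomorphic function $f$ on $V$, and a neighbourhood $\mathscr N$ of $x$, such that the following hold for $|p|\le1$ and small $|\varepsilon|$.*

*(a) The map $\iota$ identifies the critical scheme of $f$ with an open subset of $X$.*

*(b) The critical points of $\mathcal L_\pi$ in $\mathscr N$ correspond bijectively, with the same Hessian kernels, to those of a function*
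$$f_\pi=\operatorname{Re}(e^{-i\theta}f)+\varepsilon G_\pi:V\to\mathbb R .$$
*The function $G_\pi$ is jointly smooth in all variables and is real analytic on $\{t=0\}$. At $\varepsilon=0$ it equals $\varphi_p\circ\iota$.*

*(c) At each critical point, $\deg=\operatorname{ind}f_\pi+\frac12\operatorname{null}f_\pi-n$, where $\operatorname{ind}$ and $\operatorname{null}$ are the real index and nullity of the Hessian.*

*Proof.* Let $\mathcal K=\ker d_{\mathbb A_0}^*=T_x\mathscr B^*$. For small $a\in\mathcal K$, the analytic implicit function theorem gives a unique small traceless self-adjoint $\eta(a)\in L^2_{k+1}$ such that $e^{\eta(a)}\cdot(\mathbb A_0+a)$ satisfies $d_A^*\Phi=0$. The relevant linearisation is invertible by irreducibility.

This defines a chart of $\mathscr B^*$. Its differential is $\operatorname{Ad}(e^\eta)$ followed by orthogonal projection off the complex gauge orbit, so it is complex linear. In the chart, $CS$ and $\sigma$ are holomorphic and $E$ is real analytic.

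The $L^2$ gradient of $E$ in the chart is the projection to $\mathcal K$ of $2\operatorname{Ad}(e^\eta)(i\Phi)$. Thus the gradient of $\mathcal L_\pi$ is a smooth map $L^2_k\to L^2_{k-1}$, and it is analytic when $t=0$.

Split $\mathcal K=H^1\oplus\mathcal W$ into harmonic and coexact forms. The Hessian of $CS$ at $0$ is invertible on $\mathcal W$. So for $h\in V$, the $\mathcal W$-component of the gradient of $\mathcal L_\pi$ vanishes at $h+b$ for a unique small $b=b_\pi(h)\in\mathcal W$. For $\varepsilon=0$ this is a holomorphic function $b_0(h)$, independent of $\theta$ and $p$. In the chart, put
$$\iota(h)=h+b_0(h),\qquad f=CS\circ\iota,\qquad f_\pi(h)=\mathcal L_\pi(h+b_\pi(h)).$$
This gives (b).

The map $df$ is the Kuranishi map of the de Rham complex of $\operatorname{ad}\mathbb A_0$, where $H^2$ is identified with the dual of $H^1$. At an irreducible representation, its zero scheme is the germ of the character scheme, by Goldman and Millson [GM]. This gives (a).

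For (c), transport the path $D^\tau$ to $\mathcal K$ by the differential of the chart. After shrinking $\mathscr N$, its $\mathcal W$-block is invertible for all $|\tau|\le|\varepsilon|$. Block diagonalisation shows that its spectral flow equals that of its Schur complement on $H^1$. So $\deg$ is the change in $\operatorname{ind}+\frac12\operatorname{null}$ of this finite-dimensional form.

At $\tau=\varepsilon$ the Schur complement is the Hessian of $f_\pi$. At $\tau=0$ it anticommutes with the complex structure, so $\operatorname{ind}+\frac12\operatorname{null}=n$. ∎

Identify a complex covector $\zeta$ with the real covector $\operatorname{Re}\zeta$. For $\varepsilon\ne0$ put $w=-\varepsilon e^{i\theta}$. Then
$$f_\pi/\varepsilon=G_\pi-\operatorname{Re}(f/w),\qquad\text{so}\qquad \operatorname{Crit}f_\pi\cong\Lambda_w\cap\operatorname{graph}(dG_\pi). \tag{14}$$
Combining (14) with Lemma 3.1(a) gives the following.

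**Corollary 4.3.** *In Lemma 4.1, suppose that $\varepsilon_j\neq0$ and $p_j\to p$ with $|p|<1$. Then the limit is a stratified critical point of $\varphi_p$.* ∎

## 5. Proof of Theorem A

**Choice of $Z$ and $\sigma$.** Let $Z$ be the set of stratified critical points of $E$ on $X$. It is closed by Whitney's condition (a). Theorem B, applied to each stratum, shows that $E$ is bounded on $Z$. Since $E$ is proper, $Z$ is compact.

Trace functions generate the coordinate ring of the character scheme. So their differentials separate the vectors of the Zariski tangent space $H^1(Y;\operatorname{ad}\rho)$ at any irreducible $\rho$. By compactness, finitely many traces do so at all points of $Z$. Represent them by disjoint embedded loops and thicken these to define $\sigma$.

Cover $Z$ by finitely many charts from Lemma 4.2 on which $\sigma\circ\iota$ is an immersion. We arrange that the parts of the charts lying over the half-size balls $\frac12V$ still cover $Z$. Let $\mathscr U_0$ be the intersection of $\mathscr U$ with the union of these parts.

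Because $\sigma\circ\iota$ is an immersion, after slightly shrinking the balls we have, for small $|\varepsilon|$:
$$\text{the derivative of }dG_\pi(h)\in T_h^*V\text{ with respect to }c\text{ is surjective.} \tag{15}$$

**Proof of (i).** For small $\delta$, all critical points with $\|\Phi\|_{L^\infty}\le R$ lie in $\mathscr U_0$. Otherwise there would be such critical points outside $\mathscr U_0$ with $\varepsilon_j\to0$ and $p_j\to0$. By Corollary 4.3, a subsequence would converge to a point of $Z\subset\mathscr U_0$, which is impossible.

**Proof of (iii).** Fix $\theta$, and take $p=(0,\varepsilon c)$. For $c$ in any fixed ball of $\mathbb C^N$, consider $\varepsilon$ in a small closed interval about $0$. Call $(\varepsilon,c)$ *bad* if $\varepsilon\ne0$ and, in one of our charts, $f_\pi$ has a degenerate critical point in the closure of $\frac12V$.

By (15) and Sard's theorem, for each $\varepsilon$ the bad $c$ form a null set. By Fubini, for almost every $c$ the bad $\varepsilon$ form a null set. This set is also the projection of a relatively compact semianalytic set, so it is a finite union of points and intervals. It is therefore finite. With the proof of (i), this gives (iii).

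**Proof of (iv).** By (15) at $\varepsilon=0$ and Sard's theorem, almost every $c$ has the following property in every chart: the graph of $d(\varphi_p\circ\iota)$ is transverse to each $T_S^*V$ and misses $\Lambda'$. Fix such a $c$.

Choose $R_1>\sup_{\mathscr U}E$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ below $R_1$ and to $0$ above $R_1+1$. On $X$ put
$$\tilde\varphi=E+\chi(E)\operatorname{Re}(c\cdot\sigma).$$
This function is proper and bounded below. If $\delta$ is small, all its stratified critical points lie in $\mathscr U_0$. On the compact set $\{E\le R_1+1\}$ this follows from Whitney's condition (a), and elsewhere $\tilde\varphi=E$.

These points are therefore exactly the stratified critical points of $\varphi_p$ in $\{E<R_1\}$. They are Morse, hence isolated, hence finite in number. So (12) applies to them.

By Corollary 4.3, as $\varepsilon\to0$ the critical points of $\mathcal L_\pi$ in $\mathscr U$ approach this finite set, uniformly in $\theta$. Let $x\in S$ be one of its points, let $d=\dim S$, and work in a chart containing $x$.

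By (14) and Lemma 3.1(b), there are exactly $m_S$ critical points near $x$, one on each sheet. The intersections are transverse, so these critical points are nondegenerate.

To compute their index, take holomorphic coordinates $(y,z)$ with $S=\{z=0\}$, and dual coordinates $(\zeta_y,\zeta_z)$. Let $B$ be the complex Hessian of $f/w$ at one of these critical points. The graph of $B$ is the tangent plane to the sheet, so it converges to $\{\dot z=0,\ \dot\zeta_y=0\}$. Writing this plane as a graph over $(\dot y,\dot\zeta_z)$ shows that $B_{zz}$ is invertible and that
$$B_{zz}^{-1},\qquad B_{zz}^{-1}B_{zy},\qquad B_{yy}-B_{yz}B_{zz}^{-1}B_{zy}$$
all tend to zero.

In the variables $\dot y$ and $z'=\dot z+B_{zz}^{-1}B_{zy}\dot y$, the form $B$ is thus the sum of $B_{zz}(z',z')$ and a form in $\dot y$ that tends to zero. The real form $\operatorname{Re}B_{zz}$ has $n-d$ positive and $n-d$ negative eigenvalues, all tending to infinity in absolute value. The Hessian of $G_\pi$ converges to that of $\varphi_p\circ\iota$.

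By (14), for small $\varepsilon>0$ we conclude that
$$\operatorname{ind}f_\pi=(n-d)+\operatorname{ind}_x(\varphi_p|_S).$$
Lemma 4.2(c) gives $\deg=\operatorname{ind}_x(\varphi_p|_S)-d$. So $\sum T^{\deg}$ is the left side of (12), which proves (iv).

**Proof of (ii).** We have $\mathcal L_{\theta,-\varepsilon,p}=-\mathcal L_{\theta+\pi,\varepsilon,p}$, where $\theta+\pi$ is the opposite angle, and negating the functional negates $\deg$. So we may assume $\varepsilon>0$.

Let $\Pi$ be the connected oriented manifold of parameters $(\theta,\varepsilon,p)$ with $0<\varepsilon<\delta$ and $|p|<\delta$. Let $\mathfrak M\subset\mathscr U\times\Pi$ be the set of pairs consisting of a critical point and its parameter. By (15), $\mathfrak M$ is a manifold of the same dimension as $\Pi$.

The projection $\mathfrak M\to\Pi$ is proper. Indeed, critical points for a convergent sequence of parameters lie in $\mathscr U_0$. A subsequence then converges over the closed half-size ball of one chart. The limit has $\|\Phi\|_{L^\infty}\le R$, so it lies in $\mathscr U$ by (i).

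In each chart, $\mathfrak M$ is the transverse zero set of $\nabla f_\pi$. Give it the usual zero-set orientation multiplied by $(-1)^n$. We check that these orientations agree on overlaps.

At any point, an orientation of $\mathfrak M$ is equivalent to an orientation of the determinant line of the Hessian. This line is canonically oriented, because the cokernel is dual to the kernel. The orientation from the chart is $(-1)^{\operatorname{ind}f_\pi-n}$ times the canonical one. By Lemma 4.2(c), the exponent equals $\deg-\frac12\operatorname{null}$, which does not depend on the chart.

So $\mathfrak M\to\Pi$ has a mapping degree. A parameter is a regular value exactly when all critical points in $\mathscr U$ are nondegenerate. In that case the fibre is finite and the mapping degree is $\sum(-1)^{\deg}$. Evaluating at a parameter as in (iv), with $T=-1$, shows that it equals $\lambda^P(Y)$. ∎

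## 6. Proof of Theorem C

The plane curve $(y^2-x^3)^2-4x^5y-x^7=0$ is parametrised by $(t^4,t^6+t^7)$. Its Milnor number is $16$, and its knot is the $(2,13)$-cable of the trefoil. So $\mu=16(n-1)$, and $Y$ is the $n$-fold cyclic cover of $S^3$ branched along this cable.

The companion torus lifts to a torus $T$ that splits $Y$ as $M_1\cup M_2$, where:

- $M_1$ is the exterior of the fibre of order $n$ in $Y_1=\Sigma(2,3,n)$;
- $M_2$ is the exterior of the fibre of order $13$ in $Y_2=\Sigma(2,13,n)$.

Meridians and longitudes are glued by $m_1=l_2$ and $l_1=m_2$, so $Y$ is a homology sphere. The Seifert fibres $h_1,h_2$ are independent in $\pi_1T$, because they cover the slopes $6$ and $13/2$.

We have $\pi_1M_i=\langle a,b\mid a^2=b^{q_i}\rangle$ with $h_i=a^2$, $q_1=3$ and $q_2=n$. We note two consequences.

- All roots of the Alexander polynomials $(t^{q_i}+1)/(t+1)$ have even order.
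- The group $\pi_1T$ normally generates $\pi_1M_i$, since the orbifold $S^2(2,q_i)$ is simply connected.

Let $\rho$ be an irreducible representation of $\pi_1Y$, with restrictions $\rho_1$ and $\rho_2$. There are two cases; compare the analysis of splices in [BC2].

**Case 1: some $\rho_i$ is reducible.** Let $j$ be the other index. The longitude $l_i$ lies in the second derived subgroup, so $\rho(m_j)=\rho(l_i)=1$. Thus $\rho_j$ factors through the perfect group $\pi_1Y_j$, and it is trivial or irreducible. If it were trivial, $\rho_i$ would factor through $\pi_1Y_i$ and be trivial too. So $\rho_j$ is irreducible.

The element $\rho(m_i)=\rho(l_j)$ is then non-central. It is the image of a singular fibre of odd order. So its adjoint eigenvalues are $1,\zeta,\zeta^{-1}$, with $\zeta\ne1$ of odd order.

Since $\zeta$ is not a root of the Alexander polynomial, $H^*(M_i;\mathbb C_{\zeta^{\pm1}})=0$. Hence $\rho_i$ is diagonal and determined by $\rho_j$. By Mayer–Vietoris, the map $Y\to Y_j$ collapsing $M_i$ to a solid torus gives $H^1(Y;\operatorname{ad}\rho)\cong H^1(Y_j;\operatorname{ad}\rho_j)$. Conversely, every irreducible representation of $\pi_1Y_j$ pulls back to one of this kind.

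By Boden and Curtis [BC1], $\Sigma(a,b,c)$ has $(a-1)(b-1)(c-1)/4$ irreducible characters, all with $H^1=0$. So Case 1 consists of
$$\frac{2(n-1)}4+\frac{12(n-1)}4=\frac72(n-1)$$
isolated reduced points.

**Case 2: both $\rho_i$ are irreducible.** Then $\rho(h_i)=\pm1$ for both $i$. So $\rho(\pi_1T)$ is finite, and we may take it to be diagonal. It is non-central, since $\pi_1T$ normally generates. Thus $H^0(T;\operatorname{ad}\rho)=\mathbb C$ and $H^1(T;\operatorname{ad}\rho)=\operatorname{Hom}(\pi_1T,\mathbb C)$.

By inflation–restriction, $H^1(M_i;\operatorname{ad}\rho)=H^1(\mathbb Z/2*\mathbb Z/q_i;\operatorname{ad}\rho)$, which has dimension $2+2-3=1$. By Poincaré duality, its image in $H^1(T;\operatorname{ad}\rho)$ is a line. This must be the line of homomorphisms vanishing on $h_i$. The two lines are distinct, so Mayer–Vietoris gives
$$H^1(Y;\operatorname{ad}\rho)\cong H^0(T;\operatorname{ad}\rho)=\mathbb C.$$

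Conjugating $\rho_2$ by the diagonal torus modulo $\pm1$ gives an injective morphism $\mathbb C^*\to X$ through $[\rho]$. So the characters in Case 2 form a smooth curve, partitioned into finitely many injective images of $\mathbb C^*$. Its Euler characteristic is zero.

Finally, $\nu_X=1$ in Case 1 and $\nu_X=-1$ in Case 2. By (F2), $\lambda^P(Y)=\frac72(n-1)$. ∎

For $n=5$, the count in Theorem A is therefore $14$, while $\mu/4=16$.
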